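\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Eop}{\mathbf{E}^{\mathrm{op}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\operatorname{id}}

\title{The antipode formula for double posets,\\ by inverting a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

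\begin{document}
\maketitle

\begin{abstract}
A weighted double poset has a quasisymmetric generating function. A theorem
of Malvenuto and Reutenauer, in the form given to it by Grinberg, says that
for a tertispecial double poset the antipode acts on this function by
reversing the first order, up to sign. Grinberg extended the theorem to
orbits under a finite group. We give a short, self-contained proof of both
results, for all weights and over every commutative ring. The generating
function is a sum of coefficients of an ordered product of factors $1+z$
with $z^2=0$. The antipode inverts this product, so it reverses the order
of the factors and replaces each $1+z$ by $1-z$.

\medskip
\noindent\textbf{Keywords:} antipodes, double posets, noncommutative Cauchy
products, $P$-partitions, quasisymmetric functions.

\medskip
\noindent\textbf{MSC2020 Mathematics Subject Classifications:} 05E05, 05E18.
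\end{abstract}

\section{Introduction}

Stanley's $(P,\omega)$-partitions \cite{Stan72} were extended to sets with
two partial orders by Claudia Malvenuto and Christophe Reutenauer
\cite{MalReu11}. Darij Grinberg \cite{Grin17} used this language to recast
their earlier formula \cite[Theorem 3.1]{MalReu98} for the antipode of the
Hopf algebra $\QSym$ of quasisymmetric functions. He also proved a version
with a group action, which contains a reciprocity theorem of Katharina
Jochemko \cite{Joch14}.

In this note, we obtain both of Grinberg's theorems from the identity
\[
\bigl((1+z_1)(1+z_2)\cdots(1+z_n)\bigr)^{-1}=(1-z_n)\cdots(1-z_2)(1-z_1),
\]
which holds in any ring when all $z_i^2$ are $0$. The reversal of the
factors accounts for the reversal of the poset, and the minus signs account
for the sign. The only thing we use about the antipode is its definition.

Sections~\ref{sect.qsym}--\ref{sect.antipode} contain the definitions, the
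statements and a comparison with earlier proofs. The whole proof is in
Sections~\ref{sect.lemmas}--\ref{sect.proofG}.

\section{Quasisymmetric functions}
\label{sect.qsym}

Fix a commutative ring $\kk$, and put $\PP=\{1,2,3,\ldots\}$. A
\emph{composition} is a finite, possibly empty, sequence
$\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of elements of $\PP$. We write
$|\alpha|$ for the sum of its entries, and $\beta\gamma$ for the
concatenation of two compositions $\beta$ and $\gamma$. The power series
\[
M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}
\in\kk[[x_1,x_2,\ldots]]
\]
form a basis of the $\kk$-algebra $\QSym$ of \emph{quasisymmetric
functions}. This is a Hopf algebra with coproduct
$\Delta(M_\alpha)=\sum_{\beta\gamma=\alpha}M_\beta\otimes M_\gamma$, whose
counit takes the constant term; see \cite[\S 5.1]{GriRei14}. Thus its
\emph{antipode} is the $\kk$-linear map $S:\QSym\to\QSym$ defined by
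\begin{equation}
\label{eq.S}
\sum_{\beta\gamma=\alpha}S(M_\beta)\,M_\gamma=
\begin{cases}1,&\text{if $\alpha$ is empty;}\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
This is a recursion for $S(M_\alpha)$. It shows that $S(M_\alpha)$ is
homogeneous of degree $|\alpha|$, and that $S$ commutes with the change of
coefficients $\ZZ\to\kk$.

\section{Double posets}
\label{sect.dp}

We keep the terminology of \cite{MalReu11} and \cite{Grin17}.

\begin{definition}
\begin{itemize}
\item[(a)] A \emph{double poset} $\EE=(E,<_1,<_2)$ consists of a finite set
$E$ and two strict partial orders on it. We put $\Eop=(E,>_1,<_2)$, so that
only the first order is reversed.
\item[(b)] We call $\EE$ \emph{tertispecial} if $a<_2b$ or $b<_2a$ holds
whenever $b$ covers $a$ in the poset $(E,<_1)$.
\item[(c)] An \emph{$\EE$-partition} is a map $\pi:E\to\PP$ such that
$a<_1b$ implies $\pi(a)\le\pi(b)$, with strict inequality if in addition
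$b<_2a$. The set of all $\EE$-partitions is denoted by $\Par\EE$.
\item[(d)] For a weight function $w:E\to\PP$, we put
\[
\Gamma(\EE,w)=\sum_{\pi\in\Par\EE}\xx_{\pi,w},
\qquad\text{where}\quad \xx_{\pi,w}=\prod_{e\in E}x_{\pi(e)}^{w(e)}.
\]
\end{itemize}
\end{definition}

The conclusion in (b) is symmetric in $a$ and $b$. Hence, if $\EE$ is
tertispecial, then so is $\Eop$.

\section{The antipode theorem}
\label{sect.antipode}

The first result to be proved is \cite[Theorem 4.2]{Grin17}.

\begin{theorem}
\label{thm.main}
For every tertispecial double poset $\EE=(E,<_1,<_2)$ and every
$w:E\to\PP$, the series $\Gamma(\EE,w)$ lies in $\QSym$, and
\[
S\bigl(\Gamma(\EE,w)\bigr)=(-1)^{|E|}\,\Gamma(\Eop,w).
\]
\end{theorem}

The second, \cite[Theorem 4.7]{Grin17}, requires some more notation.

\begin{definition}
Let $\EE=(E,<_1,<_2)$ be a double poset and let $w:E\to\PP$. Let a finite
group $G$ act on $E$, preserving $<_1$, $<_2$ and $w$. Then $G$ acts on
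$\Par\EE$ by $(g\pi)(e)=\pi(g^{-1}e)$, and $\xx_{\pi,w}$ takes a single
value $\xx_{O,w}$ on each orbit $O$. We call $O$ \emph{$E$-coeven} if every
$g\in G$ that fixes an element of $O$ acts on $E$ as an even permutation.
Summing over the $G$-orbits $O$ on $\Par\EE$, we put
\[
\Gamma(\EE,w,G)=\sum_{O}\xx_{O,w},
\qquad
\Gamma^+(\EE,w,G)=\sum_{O\text{ is $E$-coeven}}\xx_{O,w}.
\]
\end{definition}

\begin{theorem}
\label{thm.G}
Let $\EE=(E,<_1,<_2)$ be a tertispecial double poset, let $w:E\to\PP$, and
let a finite group $G$ act on $E$, preserving $<_1$, $<_2$ and $w$. Then
$\Gamma(\EE,w,G)$ and $\Gamma^+(\EE,w,G)$ lie in $\QSym$, and
\[
S\bigl(\Gamma(\EE,w,G)\bigr)=(-1)^{|E|}\,\Gamma^+(\Eop,w,G).
\]
\end{theorem}

Let us recall how these results have been proved before. For
Theorem~\ref{thm.main}, Grinberg computes the coproduct of $\Gamma(\EE,w)$,
inducts on $|E|$, and cancels an alternating sum by a sign-reversing
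involution. For Theorem~\ref{thm.G}, he builds a quotient double poset for
each $g\in G$, shows that it is tertispecial, matches its partitions with
the $\EE$-partitions fixed by $g$, and averages over $G$. White's version
for class functions \cite{White21} relies on Grinberg's theorem.

The simplest earlier proof that we know is due to Aliniaeifard, Wang and
van Willigenburg \cite[\S 3]{AWW23}. It treats Theorem~\ref{thm.main} when
$<_2$ is total. They split the generating function over the linear
extensions of $<_1$, expand the series of each weighted chain into
fundamental quasisymmetric functions $F_\alpha$ by inclusion--exclusion, and
use the known formula for $S(F_\alpha)$. That formula is itself the case of
Theorem~\ref{thm.main} in which $<_1$ is total and $w=1$, and it needs a
proof of its own; see \cite{MalReu95}, \cite{BenSag17} or, most recently,
\cite{Zemel26}.

The proof below assumes no case of the theorem, and no formula for
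$S(F_\alpha)$ or $S(M_\alpha)$. It needs no coproduct formula for
$\Gamma(\EE,w)$, no induction on $|E|$, no involution, no
inclusion--exclusion and no quotient posets. A single expansion of a product
handles the weights and the fixed points of a group element together.

\section{Lemmas: ordered products and sorting}
\label{sect.lemmas}

Let $R$ be an associative $\kk$-algebra with $1$, not necessarily
commutative. In power series over $R$, the variables commute with each other
and with $R$. For a series $A(t)\in R[[t]]$ with constant term $1$, put
\begin{equation}
\label{eq.K}
K=A(x_1)A(x_2)A(x_3)\cdots,
\qquad\text{so that}\qquad
K^{-1}=\cdots A(x_3)^{-1}A(x_2)^{-1}A(x_1)^{-1}.
\end{equation}
These products are well-defined and mutually inverse, because the
coefficient of a monomial in $x_1,\ldots,x_n$ depends only on the factors
with indices $1,\ldots,n$. We apply $\kk$-linear maps $R\to\kk$ to power
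series coefficient by coefficient.

Our first lemma is a form of the known duality between $\QSym$ and the
noncommutative symmetric functions \cite{GKLLRT95,MalReu95}; compare
\cite{BMSW00}.

\begin{lemma}
\label{lem.inverse}
Let $\lambda:R\to\kk$ be a $\kk$-linear map such that $\lambda(K)$ has
bounded degree. Then $\lambda(K)\in\QSym$ and
$S(\lambda(K))=\lambda(K^{-1})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.inverse}]
Write $A(t)=1+a_1t+a_2t^2+\cdots$ and
$a_\alpha=a_{\alpha_1}\cdots a_{\alpha_\ell}$. Multiplying out gives
$K=\sum_\alpha a_\alpha M_\alpha$. By \eqref{eq.S},
\[
\Bigl(\sum_\beta a_\beta\,S(M_\beta)\Bigr)K
=\sum_\alpha a_\alpha\sum_{\beta\gamma=\alpha}S(M_\beta)M_\gamma=1,
\]
where every sum has finitely many terms in each degree. Thus
$K^{-1}=\sum_\alpha a_\alpha S(M_\alpha)$. The sum
$\lambda(K)=\sum_\alpha\lambda(a_\alpha)M_\alpha$ is finite by hypothesis,
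and $S$ sends it to
$\sum_\alpha\lambda(a_\alpha)S(M_\alpha)=\lambda(K^{-1})$.
\end{proof}

The second lemma is the tie-breaking device behind Stanley's fundamental
lemma of $P$-partitions \cite{Stan72}. The idea of extending $<_2$ to a total
order is mentioned in a footnote of \cite[\S 4]{Grin17}. From now on, pairs
of integers are ordered lexicographically.

\begin{lemma}
\label{lem.sort}
Let $\EE=(E,<_1,<_2)$ be tertispecial, and let $h:E\to\ZZ$ satisfy
$h(a)<h(b)$ whenever $a<_2b$. A map $\pi:E\to\PP$ is an $\EE$-partition if
and only if
\begin{equation}
\label{eq.sort}
\bigl(\pi(a),h(a)\bigr)<\bigl(\pi(b),h(b)\bigr)\qquad\text{whenever }a<_1b.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.sort}]
Let $\pi$ be an $\EE$-partition. By transitivity, it suffices to check
\eqref{eq.sort} when $b$ covers $a$. Then either $a<_2b$, which gives
$\pi(a)\le\pi(b)$ and $h(a)<h(b)$, or $b<_2a$, which gives $\pi(a)<\pi(b)$.
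In both cases \eqref{eq.sort} holds.

Conversely, assume \eqref{eq.sort} and let $a<_1b$. Then $\pi(a)\le\pi(b)$.
If also $b<_2a$, then $h(b)<h(a)$, which rules out $\pi(a)=\pi(b)$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

For a permutation $g$ of $E$, let $\Gamma_g(\EE,w)$ be the sum of
$\xx_{\pi,w}$ over those $\EE$-partitions $\pi$ that are constant on each
cycle of $g$. (Fixed points count as cycles.) We prove the antipode formula
for all these series at once.\footnote{For $g$ preserving $<_1$, $<_2$ and
$w$, Proposition~\ref{prop.g} is implicit in \cite[\S 7]{Grin17}; see also
\cite{White21}.}

\begin{proposition}
\label{prop.g}
Let $\EE=(E,<_1,<_2)$ be tertispecial, let $w:E\to\PP$, and let $g$ be a
permutation of $E$ that preserves $<_2$ and has $m$ cycles. Then
$\Gamma_g(\EE,w)\in\QSym$ and
\[
S\bigl(\Gamma_g(\EE,w)\bigr)=(-1)^m\,\Gamma_g(\Eop,w).
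\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop.g}]
The function $e\mapsto|\{c\in E\mid c<_2e\}|$ is constant on each cycle and
strictly increasing for $<_2$. List the cycles as $C_1,\ldots,C_m$ in weakly
increasing order of this function, and put $h(e)=j$ for $e\in C_j$. Then
$a<_2b$ implies $h(a)<h(b)$. So Lemma~\ref{lem.sort} applies, with this $h$,
to both $\EE$ and $\Eop$.

Let $R=\kk\langle u_1,\ldots,u_m\rangle/(u_1^2,\ldots,u_m^2)$, where the
letters $u_j$ do not commute. Call a word \emph{good} if it contains each
letter exactly once, and $u_{h(a)}$ stands strictly to the left of
$u_{h(b)}$ whenever $a<_1b$. Let $\lambda:R\to\kk$ be the linear map that
sends good words to $1$ and all other words to $0$. It is well-defined,
since no good word contains a square. Put $w_j=\sum_{e\in C_j}w(e)$ and
\[
A(t)=(1+t^{w_1}u_1)\cdots(1+t^{w_m}u_m),
\quad\text{so that}\quad
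A(t)^{-1}=(1-t^{w_m}u_m)\cdots(1-t^{w_1}u_1).
\]
By \eqref{eq.K}, the series $K$ is the product of the factors
$1+x_i^{w_j}u_j$ in increasing order of $(i,j)$, while $K^{-1}$ is the
product of the factors $1-x_i^{w_j}u_j$ in decreasing order of $(i,j)$.

Multiply out $K$. To get a term containing each letter exactly once, we
choose for each $j$ the factor $(i_j,j)$ that supplies $u_j$. This amounts to
choosing a map $\pi:E\to\PP$ that is constant on cycles, with value $i_j$ on
$C_j$. The resulting term is $\xx_{\pi,w}$ times the word that lists the
$u_j$ in increasing order of $(i_j,j)$. This word is good exactly when
\eqref{eq.sort} holds, that is, when $\pi\in\Par\EE$.

In $K^{-1}$, the same choice gives $(-1)^m\xx_{\pi,w}$ times the reversed
word. The reversed word is good exactly when \eqref{eq.sort} holds with
$>_1$ in place of $<_1$, that is, when $\pi\in\Par\Eop$. Therefore
\begin{equation}
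\label{eq.both}
\lambda(K)=\Gamma_g(\EE,w)
\qquad\text{and}\qquad
\lambda(K^{-1})=(-1)^m\,\Gamma_g(\Eop,w).
\end{equation}
The first series is homogeneous of degree $\sum_{e\in E}w(e)$, so
Lemma~\ref{lem.inverse} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $g=\id$ in Proposition~\ref{prop.g}.
\end{proof}

\begin{example}
Let $E=\{a,b\}$ with $a<_1b$ and $b<_2a$, let $w(a)=r$ and $w(b)=s$, and let
$g=\id$. Then $A(t)=(1+t^su_1)(1+t^ru_2)$, and the only good word is
$u_2u_1$. Its coefficient in $K$ is $\sum_{i<j}x_i^rx_j^s$, and its
coefficient in $K^{-1}$ is $\sum_{i\ge j}x_i^rx_j^s$. We recover
$S(M_{(r,s)})=M_{(s,r)}+M_{(r+s)}$.
\end{example}

The product $K$ is a weighted variant of the noncommutative Cauchy products
of Fomin and Greene \cite{FomGre98} and of Blasiak and Fomin
\cite{BlaFom17}. Factors $1+xu$ with $u^2=0$, and their inverses, are
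familiar from the work of Fomin and Stanley \cite{FomSta94}. Inverting a
transfer matrix is also a known source of reciprocity theorems; see, for
instance, \cite{HopZai23}. Our contribution is to combine these ideas into
the proof above, which we have not seen elsewhere.

\section{Proof of Theorem~\ref{thm.G}}
\label{sect.proofG}

It remains to average over $G$. This step is the usual argument for
Burnside's lemma, used in the same way as in \cite{Joch14} and
\cite{Grin17}.

\begin{proof}[Proof of Theorem~\ref{thm.G}]
All the series involved are images of the corresponding series over $\ZZ$,
and $S$ commutes with $\ZZ\to\kk$. So we may assume that $\kk=\ZZ$. For
$g\in G$, the notations $\Gamma_g$ and $\sign g$ refer to the permutation by
which $g$ acts on $E$.

Let $G_\pi$ denote the stabilizer of $\pi\in\Par\EE$. We have $g\in G_\pi$
if and only if $\pi$ is constant on the cycles of $g$. Hence, for any
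homomorphism $\chi:G\to\{1,-1\}$,
\[
\sum_{g\in G}\chi(g)\,\Gamma_g(\EE,w)
=\sum_{\pi\in\Par\EE}\Bigl(\sum_{g\in G_\pi}\chi(g)\Bigr)\xx_{\pi,w}.
\]
The inner sum is $|G_\pi|$ if $\chi$ is trivial on $G_\pi$, and is $0$
otherwise. The stabilizers of the elements of an orbit $O$ are conjugate and
have order $|G|/|O|$. So $O$ contributes $|G|\,\xx_{O,w}$ if $\chi$ is
trivial on them, and $0$ otherwise. Taking $\chi=1$ and $\chi=\sign$, we get
\begin{equation}
\label{eq.average}
|G|\,\Gamma(\EE,w,G)=\sum_{g\in G}\Gamma_g(\EE,w),
\qquad
|G|\,\Gamma^+(\EE,w,G)=\sum_{g\in G}(\sign g)\,\Gamma_g(\EE,w).
\end{equation}
The same formulas hold for $\Eop$.

The right-hand sides lie in $\QSym$ by Proposition~\ref{prop.g}. Over $\ZZ$,
a series lies in $\QSym$ as soon as a nonzero integer multiple of it does.
Hence $\Gamma(\EE,w,G)$ and $\Gamma^+(\EE,w,G)$ lie in $\QSym$.

Finally, if $g$ has $m$ cycles on $E$, then $(-1)^m=(-1)^{|E|}\sign g$. Thus
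Proposition~\ref{prop.g} and \eqref{eq.average} give
\[
|G|\,S\bigl(\Gamma(\EE,w,G)\bigr)
=(-1)^{|E|}\sum_{g\in G}(\sign g)\,\Gamma_g(\Eop,w)
=(-1)^{|E|}\,|G|\,\Gamma^+(\Eop,w,G).
\]
Cancelling $|G|$ completes the proof.
\end{proof}

\section{Application: Jochemko's theorem}

The same product gives Jochemko's reciprocity theorem
\cite[Theorem 2.13]{Joch14}, in the setting of
\cite[Corollary 8.1]{Grin17}, with no reference to the antipode. Let
$\Par_q\EE$ be the set of $\EE$-partitions with values in $\{1,\ldots,q\}$.

\begin{corollary}
\label{cor.joch}
Under the hypotheses of Theorem~\ref{thm.G}, there is a polynomial
$\Omega\in\QQ[X]$ with the following property. For each integer $q\ge0$, the
number of $G$-orbits on $\Par_q\EE$ is $\Omega(q)$, and the number of
$E$-coeven $G$-orbits on $\Par_q\Eop$ is $(-1)^{|E|}\Omega(-q)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor.joch}]
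Take $\kk=\QQ$. For $g\in G$, use the notation of the proof of
Proposition~\ref{prop.g}, and write $A(1)=1+N$. The words of length greater
than $m$ span an ideal that contains $N^{m+1}$ and is killed by $\lambda$.
Hence
\[
\Omega_g(q):=\lambda\bigl(A(1)^q\bigr)=\sum_{r=0}^m\binom qr\lambda(N^r)
\qquad\text{for all }q\in\ZZ,
\]
which is a polynomial in $q$. For $q\ge0$, set $x_1=\cdots=x_q=1$ and all
other variables to $0$. By \eqref{eq.both}, this turns $\Gamma_g(\EE,w)$
into $\Omega_g(q)$, and $(\sign g)\,\Gamma_g(\Eop,w)$ into
$(-1)^{|E|}\Omega_g(-q)$. By \eqref{eq.average}, we can take
$\Omega=\frac1{|G|}\sum_{g\in G}\Omega_g$.
\end{proof}

\end{document}
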